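\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Pet}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\exm}{ex_m}

\title{\Large\bf Petersen minors in graphs of given connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $n$, the maximum number of edges in an $n$-vertex graph with no Petersen minor, and we do the same for $k$-connected graphs for each $k\le5$. In particular, every 4-connected graph with $n\ge10$ vertices and at least $5n-13$ edges has a Petersen minor, which is best possible for every such $n$. We also prove the conjecture of Hendrey and Wood that every sufficiently large 6-connected graph with no Petersen minor is apex. This settles the remaining connectivities for large $n$.
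\end{abstract}

\section{Introduction}

Let $\exm(n,H)$ denote the largest number of edges in an $n$-vertex graph with no $H$-minor. For complete graphs $H$, sharp bounds are known up to $K_9$ \cite{Mader,Jor,ST}. The extremal graphs are often glued from small pieces along small cliques, so one would also like to know the answer for highly connected graphs. This paper treats both questions for the Petersen graph $\Pet$.

\subsection{Petersen Minors}

A \emph{$(K_9,2)$-cockade} is a graph built from copies of $K_9$ by repeatedly gluing along an edge. It has $n\equiv2\pmod 7$ vertices, $5n-9$ edges and no $\Pet$-minor. Hendrey and Wood proved the following.

\begin{thm}[{\cite[Theorem 2]{HW}}]\label{HW}
Every $\Pet$-minor-free graph with $n\ge3$ vertices and at least $5n-11$ edges is obtained from a $(K_9,2)$-cockade by deleting at most two edges.
\end{thm}

This determines $\exm(n,\Pet)$ for $n\equiv 2\pmod7$. It also gives the bound $5n-12$ for all other $n$, and for all 3-connected graphs on at least ten vertices. Hendrey and Wood asked what happens for higher connectivity. They found 3-connected examples with $5n-12$ edges for $n\equiv3\pmod 5$, 5-connected examples with $5n-15$ edges, and 6-connected examples with $4n-10$ edges. The last of these are \emph{apex}, meaning that the deletion of some vertex leaves a planar graph. We prove two theorems, the second of which is Conjecture~3 of \cite{HW}.

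\begin{thm}\label{four}
Every 4-connected graph with $n\ge10$ vertices and at least $5n-13$ edges has a $\Pet$-minor.
\end{thm}

\begin{thm}\label{six}
There is an integer $N$ such that every 6-connected $\Pet$-minor-free graph with at least $N$ vertices is apex.
\end{thm}

Let $f_k(n)$ be the largest number of edges in a $k$-connected $\Pet$-minor-free graph on $n$ vertices. For $n\le9$ complete graphs are extremal.

\begin{thm}\label{all}
Let $n\ge10$.
\begin{enumerate}
\item[(a)] $\exm(n,\Pet)=f_1(n)=f_2(n)$ equals $5n-9$ if $n\equiv2\pmod7$, equals $5n-14$ if $n\in\{11,12\}$, and equals $5n-12$ otherwise.
\item[(b)] $f_3(n)$ equals $5n-14$ if $n\in\{10,11,12,16,17,22\}$, and equals $5n-12$ otherwise.
\item[(c)] $f_4(n)=f_5(n)=5n-14$.
\item[(d)] For large $n$, we have $f_6(n)=4n-10$, and every 7-connected graph on $n$ vertices has a $\Pet$-minor.
\end{enumerate}
\end{thm}

Kawarabayashi, Norin, Thomas and Wollan \cite{KNTW1,KNTW2} proved the analogue of Theorem~\ref{six} for $K_6$, which is the large case of a conjecture of J{\o}rgensen \cite{Jor}. Apex graphs have neither minor, so a large 6-connected graph has a $\Pet$-minor if and only if it has a $K_6$-minor. By the Four Colour Theorem, large 6-connected $\Pet$-minor-free graphs are 5-colourable. Some size condition is needed in Theorem~\ref{six}, as $K_9$ shows. We do not obtain an explicit value of $N$.

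\subsection{Extremal Graphs}\label{examples}

The graphs in which some set of at most five vertices meets all but at most one edge form a minor-closed class. Any five vertices of $\Pet$ span at least two edges, so $\Pet$ is not in this class. Hence the join of $K_5$ with $K_2\,\dot\cup\,\overline{K_{n-7}}$ is $\Pet$-minor-free. It is 5-connected and has $5n-14$ edges.

Next, join a triangle $S$ completely to $a\ge1$ disjoint copies of $K_5$. For each of $b\le a$ of these copies, add a vertex whose neighbourhood is that copy. The result is 3-connected, with $n=3+5a+b$ vertices and $5n-12$ edges. Suppose it has a $\Pet$-minor. Deleting at most three vertices of $\Pet$ leaves a component with at least seven vertices, unless we delete the neighbourhood of a vertex. In that case a hexagon remains, all of whose vertices have a deleted neighbour. So six branch sets are the single vertices of one component outside $S$, and each is adjacent to a branch set meeting $S$. This fails for the added vertex. The construction covers every $n\ge10$ outside $\{10,11,12,16,17,22\}$.

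Gluing $K_9$ along an edge adds 7 vertices and 35 edges, and creates no $\Pet$-minor. Starting from $K_3$, or from the 15-vertex graph above, we get 2-connected examples with $5n-12$ edges for $n\in\{10,17,22\}$. Finally, 5-connected planar triangulations exist for all orders at least 14 \cite{BM}. Adding a dominant vertex gives the 6-connected examples of \cite{HW}.

\subsection{Notation}

Graphs are finite and simple. A \emph{fragment} is a vertex set inducing a connected subgraph. We write $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$, and $N[v]$ for $N(v)\cup\{v\}$. A \emph{$k$-separation} of $G$ is a pair $(A,B)$ with $G=G[A]\cup G[B]$, $|A\cap B|=k$, and both $A\setminus B$ and $B\setminus A$ non-empty. For such a pair, $\rho(A)$ is the number of edges meeting $A\setminus B$ minus $5|A\setminus B|$, and similarly for $\rho(B)$.

Adapting a notion from \cite{HW}, a \emph{table} with \emph{roots} $a,a',b,b'$ and \emph{pairing} $\{aa',bb'\}$ consists of two disjoint adjacent fragments that avoid the roots, one adjacent to $a$ and $a'$, and the other to $b$ and $b'$.

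\section{Outline of Proof}

Section~\ref{basic} collects lemmas about tables and small graphs. Section~\ref{dense} proves Theorem~\ref{four} by Mader's method, as in \cite{HW}: every edge of a smallest counterexample lies in five triangles, and we examine the vertices of degree at most 9. We show that the counterexample is 5-connected, which lets us combine the neighbourhoods of two such vertices.

For Theorem~\ref{six} we follow the plan of \cite{KNTW1,KNTW2} and use those of their results that do not involve $K_6$. Section~\ref{tools} gives some planarity tools. Section~\ref{bounded} deals with bounded treewidth, where the graph contains a long strip. Section~\ref{large} deals with large treewidth, where it contains a large planar wall.

Erginsoy \cite{Erg} recently adapted the same plan to show that large 7-connected $K_7$-minor-free graphs are planar after deleting two vertices. Several steps below have counterparts there: a lemma on return paths, the use of crosses and a facial cycle at the ends of a strip, and the combination of the society theorem of \cite{KNTW2} with linkage combing.

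\section{Basic Results}\label{basic}

We recognise $\Pet$ in three ways.
\begin{enumerate}
\item[(P1)] Three disjoint tables with the same roots and three different pairings give a $\Pet$-minor.
\item[(P2)] $\Pet$ consists of a path $abc$, a hexagon $pr_1r_2qr_3r_4$, a path $pr_5q$, and the edges $ar_1$, $ar_3$, $cr_2$, $cr_4$, $br_5$.
\item[(P3)] $\Pet$ is obtained from $K_{3,3}$ by subdividing the edges of a perfect matching and joining a new vertex to the three subdividing vertices.
\end{enumerate}
Since $\Pet$ is cubic, a graph with a $\Pet$-minor contains a subdivision of $\Pet$. We use two known results.

\begin{lem}[{\cite[Claim 17]{HW}}]\label{eight}
Let $v$ be a vertex of degree 8 in a $\Pet$-minor-free graph $G$, with $\delta(G[N(v)])\ge5$. If a component of $G-N[v]$ has at least three neighbours, then it has exactly three, and $G[N(v)]$ has at least four non-edges.
\end{lem}

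\begin{lem}[{\cite[Lemma 9]{NTo}, based on \cite{RST}}]\label{K4}
Let $S$ be a set of four vertices of a graph $H$, such that making $S$ a clique gives a 4-connected graph. If $|E(H)|\ge3|V(H)|-6$, then $H$ has a $K_4$-minor with one vertex of $S$ in each branch set.
\end{lem}

\begin{lem}\label{table}
Let $D$ be a fragment and let $R\subseteq N(D)$ with $|R|\ge4$. Then $D$ contains a table with roots in $R$, or there is $z\in D$ such that each component of $D-z$ is adjacent to at most one vertex of $R$. In particular, the table exists if the graph is 3-connected, $R=N(D)$ and $|D|\ge2$.
\end{lem}
\begin{proof}
As $D$ is connected, it suffices to find two disjoint fragments in $D$ that are adjacent to disjoint pairs from $R$. Take a tree with leaf set $R$ and all other vertices in $D$. If it has two vertices of degree at least 3, we are done. Otherwise it is a subdivided star with centre $z$. If a component of $D-z$ is adjacent to two vertices of $R$, then a path through this component joins two legs of the star and avoids the others. This path and these two legs contain one fragment, while $z$ and two other legs contain the second.
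\end{proof}

\begin{lem}\label{gaps}
Suppose a graph has a table with root set $S$ and pairing $\{aa',bb'\}$. Let $W$ be a vertex set disjoint from $S$ and from the table. Call a non-adjacent pair in $S\cup W$ a \emph{gap} if it meets $W$. The graph has a $\Pet$-minor in each of the following cases.
\begin{enumerate}
\item[(a)] $|W|=4$, there are at most three gaps, no vertex of $W$ is in two gaps, and no root is in three.
\item[(b)] $|W|=4$, there are at most two gaps, and no vertex of $W$ misses both $a,a'$ or both $b,b'$.
\item[(c)] $|W|=5$ and there are at most four gaps.
\end{enumerate}
\end{lem}
\begin{proof}
Call $ab$, $a'b'$, $ab'$, $a'b$ the \emph{slots}. They form two complementary couples, and each root is avoided by exactly one slot of each couple. By (P1), when $|W|=4$ it suffices to give each vertex of $W$ its own slot, consisting of two of its neighbours, so that complementary slots go to adjacent vertices.

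(a) If no gap lies inside $W$, apply Hall's theorem. If $w_1w_2$ is a gap inside $W$, give the other two vertices slots from different couples, and give $w_1,w_2$ the remaining slots.

(b) By (a) we may assume that two gaps contain the same $w\in W$. Give $w$ a slot, give the complementary slot to a neighbour of $w$ in $W$, and assign the rest arbitrarily.

(c) Suppose $w\in W$ is in at least two gaps. Applying (b) to $W-w$, we may assume that another vertex $w'$ misses one of the pairs $aa'$, $bb'$. Applying (b) to $W-w'$, we may assume that $w$ does too. If these pairs differ, contract $ww'$. If both are $aa'$, say, contract a third vertex of $W$ into $a$. In either case (a) applies.

Now suppose no vertex of $W$ is in two gaps. If a root is in four gaps, contract its neighbour in $W$ into it. Otherwise delete a vertex of $W$, choosing one that forms a gap with a root lying in three gaps if possible, and failing that one in any gap. Again (a) applies.
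\end{proof}

The next lemma, with six non-edges in place of eight, was checked by computer in \cite{HW}.

\begin{lem}\label{ten}
Every graph $G$ with 10 vertices, at least 37 edges and $\delta(G)\ge3$ contains $\Pet$.
\end{lem}
\begin{proof}
The complement $F$ has at most eight edges, and $\Delta(F)\le6$. Suppose $\deg_F(u)=6$. Map the closed neighbourhood of a vertex of $\Pet$ onto $N_G[u]$, centre to $u$, and map the remaining hexagon to the other six vertices, both uniformly at random. Each of the at most two edges of $F-u$ is hit with probability at most $2/5$, so some map hits neither. Hence assume $\Delta(F)\le5$.

Suppose there are distinct $u,v$ with $\Delta(F-u)\le2$ and $N_F(v)\subseteq\{u\}$. Apply Lemma~\ref{eight} to $v$ in $G-uv$. The component $\{u\}$ has at least three neighbours, and the conclusion of that lemma would give $F$ at least $5+4$ edges. So we may assume that there is no such pair. Since $F$ has a vertex of degree at most 1, it follows that $\Delta(F)\ge3$. Let $u$ have maximum degree in $F$.

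\emph{Case 1: $\Delta(F-u)\le2$.} Then $F-u$ has no isolated vertex. So $\deg_F(u)=3$, and $F-u$ consists of a two-edge path and three isolated edges. Choose one of these three edges so that it has an end $w\notin N_F(u)$, and so that the set $S$ of ends of the other two contains at most two vertices of $N_F(u)$. Then $u,w$ form a table of $G$ with root set $S$, and Lemma~\ref{gaps}(b) applies.

\emph{Case 2: some $w$ has degree at least 3 in $F-u$, and $uw\notin E(F)$.} At most two edges of $F$ avoid $u$ and $w$. Among the other eight vertices, $u$ has at least three $G$-neighbours and $w$ has at least four, so $u,w$ form a table. If two edges of $F$ avoid $u$ and $w$, then each has five such neighbours. We can then choose the roots so that neither pair consists of the ends of a path formed by these two edges. Lemma~\ref{gaps}(b) applies.

\emph{Case 3: some $w$ has degree at least 3 in $F-u$, and $uw\in E(F)$.} Now $\deg_F(w)=4$, and at most one edge of $F$ avoids $u$ and $w$. In (P2) put $a=u$ and $c=w$. Greedily choose a common $G$-neighbour $b$, two more neighbours $r_1,r_3$ of $u$, and two more neighbours $r_2,r_4$ of $w$. Consider the sets $\{b\}$, $\{r_1,r_3\}$, $\{r_2,r_4\}$, $\{p,q,r_5\}$. In $\Pet$, no two of them are completely joined, and none of the last three is a clique. So we can permute labels within these sets to avoid the last edge of $F$.
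\end{proof}

\begin{lem}\label{three}
Let $(A,B)$ be a 3-separation of a 3-connected $\Pet$-minor-free graph $G$ with $n$ vertices and at least $5n-13$ edges. Let $G_A$ be $G[A]$ with $A\cap B$ made a triangle. Then $\rho(A)\ge-1$ and $|A|\ge8$, and $G_A$ is 3-connected, is $\Pet$-minor-free and has at least $5|A|-13$ edges.
\end{lem}
\begin{proof}
Clearly $G_A$ is 3-connected. The graph obtained from $G[A]$ by adding a vertex $x$ adjacent to $A\cap B$ is a minor of $G$. A subdivision of $\Pet$ in $G_A$ uses at most two edges of the triangle, and these can be rerouted through $x$. So $G_A$ is $\Pet$-minor-free.

We have $|E(G_A)|=5|A|-12+\rho(A)$. If $\rho(A)\ge1$, then $G_A$ is $K_9$ minus at most two edges, by Theorem~\ref{HW}. By Lemma~\ref{ten}, $G_A$ together with $x$ then contains $\Pet$. This copy uses all three edges at $x$, hence no edge of the triangle, a contradiction. So $\rho(A)\le0$, and likewise $\rho(B)\le0$.

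Counting the edges of $G$ gives $\rho(A)+\rho(B)\ge-1$, so $\rho(A)\ge-1$. With $t=|A\setminus B|$ this implies $\binom t2+3t\ge5t-1$, so $t\ge5$.
\end{proof}

\begin{lem}\label{nine}
Let $H$ have nine vertices and $\delta(H)\ge5$. Let $S$ be a set of four vertices containing no side of a $K_{3,3}$ in $\overline H$. Then $W:=V(H)\setminus S$ contains a table with root set $S$ and, disjoint from it, a fragment $Y$ adjacent to two roots that the table does not pair.
\end{lem}
\begin{proof}
Every root has at least two neighbours in $W$. Say that a vertex \emph{sees} the roots adjacent to it.

\emph{Case 1: some $w\in W$ sees at least three roots.} Let $D=W-w$. Suppose $D$ is connected. A table in $D$ suffices, with $Y=\{w\}$. If there is none, Lemma~\ref{table} gives a fragment of at most three vertices whose neighbours lie among $w$, $z$ and one root. As $\delta(H)\ge5$, it has exactly three vertices. It misses three roots, contrary to the choice of $S$.

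If $D$ has an isolated vertex $y$, then $y$ is adjacent to $w$ and to all the roots. So $y,w$ form a table for every pairing. Any other vertex of $D$ sees at least two roots and serves as $Y$.

Otherwise $D$ induces two disjoint edges, and every vertex of $W$ sees at least three roots. If two adjacent vertices of $W$ together see all four roots, they form a table, and any third vertex serves as $Y$. If not, then every vertex of $D$ sees exactly three roots, so is adjacent to $w$, and so sees the same roots as $w$. The fourth root then has no neighbour in $W$, a contradiction.

\emph{Case 2: every vertex of $W$ sees at most two roots.} Then each vertex of $W$ misses at most one other, and sees at least one root. A vertex that sees only one root is dominant in $H[W]$, and there are at most two such vertices. Regard the others as the edges of a multigraph $Q$ on $S$.

If $Q$ has a three-edge path, let $Y$ be its middle edge. Its end edges, with one more vertex of $W$ if they are not adjacent, form a table.

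If $Q$ has an isolated vertex $d$, then two vertices of $W$ see only $d$, and $Q-d$ is a triangle $abc$. Take the table $\{ab\}$, $\{ca,x\}$, where $x$ sees $d$, and let $Y=\{bc\}$.

The simple graph underlying $Q$ is not $K_{1,3}$, since its leaves would need six neighbours in $W$. So it is a matching $\{ab,cd\}$. We may assume that exactly two vertices of $W$ see a root in $\{a,b\}$, and hence both see $a$ and $b$. One of them forms a table with a vertex seeing $c$ and $d$. The other is adjacent to one of the two remaining vertices, and this adjacent pair is $Y$.
\end{proof}

\section{Dense 4-Connected Graphs}\label{dense}

This section proves Theorem~\ref{four}. Let $G$ be a counterexample with $n$ minimum, and let $m=|E(G)|$. Lemma~\ref{ten} gives $n\ge11$. Theorem~\ref{HW} gives $m\le5n-12$, so
\begin{equation}\label{deficit}
\sum_{v\in V(G)}(10-\deg v)\ge24 .
\end{equation}

\begin{clm}\label{nosep}
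There is no 4-separation $(A,B)$ such that, for both $X\in\{A,B\}$, the graph $G[X]$ has at least $3|X|-6$ edges and $X\setminus(A\cap B)$ spans an edge.
\end{clm}
\begin{proof}
Suppose there is one, and let $S=A\cap B$. Counting edges gives $|E(G[S])|+\rho(A)+\rho(B)\ge7$, so we may assume $\rho(A)\ge1$. By Lemma~\ref{K4} applied to $G[B]$, making $S$ a clique in $G[A]$ gives a minor of $G$. This minor is 4-connected and has at least $5|A|-13$ edges, so $|A|\le9$ by minimality.

As $\rho(A)\ge1$, the set $W=A\setminus B$ has four vertices and at most one gap, or five vertices and at most four gaps. By Lemma~\ref{table}, $B\setminus A$ contains a table with root set $S$. Lemma~\ref{gaps} gives a $\Pet$-minor.
\end{proof}

\begin{clm}\label{five}
Every edge is in at least five triangles, $\delta(G)\ge6$, and $G$ is 5-connected.
\end{clm}
\begin{proof}
Suppose an edge $e$ is in at most four triangles. Then $G/e$ is 3-connected and has at least $5(n-1)-13$ edges. By minimality it has a 3-separation, whose cut contains the contracted vertex. By Lemma~\ref{three}, each side of the corresponding 4-separation of $G$ has $t\ge5$ vertices outside the cut, and at least $5t-1$ edges meet them. Since $5t-1>4t$ and $5t-1\ge3(t+4)-6$, this contradicts Claim~\ref{nosep}. It follows that $\delta(G)\ge6$.

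In a 4-separation $(A,B)$, every vertex of $A$ is on an edge meeting $A\setminus B$, and all triangles on that edge lie in $A$. So $\delta(G[A])\ge6$, and likewise $\delta(G[B])\ge6$. This again contradicts Claim~\ref{nosep}.
\end{proof}

In particular, $\delta(G[N(v)])\ge5$ for every vertex $v$.

\begin{clm}\label{no78}
There is no set of eight vertices whose non-edges form a matching of size at most 3. No vertex has degree 7 or 8.
\end{clm}
\begin{proof}
Let $X$ be such a set. If a component of $G-X$ has at least two vertices, then Lemmas~\ref{table} and~\ref{gaps}(a) give a $\Pet$-minor. Otherwise $X$ and two further vertices span at least $25+12$ edges, contrary to Lemma~\ref{ten}. For $\deg v=7$, take $X=N[v]$. Lemma~\ref{eight} excludes degree 8.
\end{proof}

Let $u,v$ be non-adjacent vertices with $j$ common neighbours. There are $\max\{j,5\}$ internally disjoint induced $u$--$v$ paths that include the $j$ paths of length 2. To \emph{merge} $u$ and $v$ is to contract the interior of each of these paths to one vertex. Afterwards $N[u]$ and $N[v]$ keep their sizes and edges, and they meet exactly in the set $R$ of these $\max\{j,5\}$ vertices.

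\begin{clm}\label{no6}
No vertex has degree 6.
\end{clm}
\begin{proof}
If $\deg v=6$, then $N[v]$ is a 7-clique. At least five edges leave it, so it contributes at most 23 to \eqref{deficit}. Thus some $u\notin N[v]$ has degree 6 or 9. Let $u$ and $v$ have $j$ common neighbours.

Suppose $\deg u=6$. By Claim~\ref{no78}, $j\le5$. If $j=5$, then $N[u]\cup N[v]$ spans at least 32 edges on nine vertices, and contracting a component of the rest of $G$ adds a vertex of degree at least 5. If $j\le4$, merge $u$ and $v$, but leave one edge uncontracted in the interior of one path. We get two 7-cliques sharing four vertices, and one more edge. Both cases contradict Lemma~\ref{ten}.

Suppose $\deg u=9$. Merge $u$ and $v$, and let $W=N(u)\setminus R$, so $|W|\in\{3,4\}$. Since $N[v]$ is a clique, it suffices by (P2) to find a path $abc$ in $W\cup\{u\}$ with five distinct neighbours in $R$: two for $a$, one for $b$ and two for $c$.

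Each vertex in an $s$-vertex component of $W$ has at least $6-s$ neighbours in $R$. If $W$ is independent, take $b=u$. Otherwise some edge $bc$ of $W$ has at least three neighbours in $R$. This is clear if $W$ has a component with two or three vertices. If $W$ is connected with four vertices, it holds because $|R|=5$ and every vertex of $R$ has a neighbour in $W$. Now take $a=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
We have $\delta(G)\ge9$, so by \eqref{deficit} at least 24 vertices have degree 9. Let $v$ be one of them. Let $F$ be the complement of $G[N(v)]$. Then $\Delta(F)\le3$, so $F$ has at most 13 edges.

Suppose that all the vertices of degree 9 outside $N[v]$ have at least six neighbours in $N(v)$. There are at least 14 of them. While one of them is adjacent to both ends of an edge of $F$, contract it into one end, removing that edge from $F$. By Lemma~\ref{ten}, $F$ keeps at least nine edges, so this stops within four steps.

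For each of the at least ten remaining vertices $u$, the set $N(v)\setminus N(u)$ is then a vertex cover of $F$ of size at most 3. So $F$ has exactly nine edges, and such a cover is an independent set of three vertices of degree 3. There are at most two such covers, since two distinct ones are the sides of a $K_{3,3}$ containing all the edges of $F$. Hence three of the vertices $u$, together with $v$, are complete to the same 6-clique. By (P1) we have a $\Pet$-minor.

So some $u\notin N[v]$ of degree 9 has at most five neighbours in $N(v)$. Merge $u$ and $v$, so that $|R|=5$. The original graph $F$ contains at most one $K_{3,3}$, and $R$ contains at most one of its sides. So we can choose four roots $S\subset R$ to which Lemma~\ref{nine} applies. That lemma gives a table in $N(v)\setminus S$, and its fragment $Y$ forms a table with $v$ that has a second pairing.

Finally, the four-vertex set $N(u)\setminus R$ contains a fragment $Y'$ with at least four neighbours in $R$. Indeed, if this set is connected then it is adjacent to all of $R$, and otherwise a vertex in a smallest component will do. So $Y'$ is adjacent to at least three roots, and forms a table with $u$ for any pairing we like. By (P1), $G$ has a $\Pet$-minor, a contradiction.
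\end{proof}

\section{Planarity Tools}\label{tools}

A \emph{society} $(H,\Omega)$ is a graph with a cyclically ordered set $\Omega$ of its vertices. It is \emph{rural} if $H$ can be drawn in a disc with $\Omega$ on the boundary in order. A \emph{bump} is a path with at least one edge that meets $\Omega$ exactly in its ends. A \emph{cross} is a pair of disjoint bumps whose ends alternate in $\Omega$.

\begin{lem}[{\cite{RS9}; see \cite[Theorem 3.1]{KNTW2}}]\label{twopaths}
Let $(H,\Omega)$ have no cross. Suppose that for every $Y\subseteq V(H)\setminus\Omega$ with $|N(Y)|\le3$, the graph $H[Y\cup N(Y)]$ can be drawn in a disc with $N(Y)$ on the boundary. Then $(H,\Omega)$ is rural.
\end{lem}

The \emph{pinwheel} with $t$ vanes is obtained from the circular ladder with $t$ rungs by subdividing every edge of its two rails and joining a new vertex to all the subdividing vertices. Starting from the M\"obius ladder gives the \emph{M\"obius pinwheel}. By (P3), the M\"obius pinwheel with three vanes has a $\Pet$-minor.

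Norin and Thomas \cite[(10.2)]{NT} proved that for every $k$ there is a $t$ such that every 5-connected graph containing a subdivided pinwheel with $t$ vanes is apex or has a M\"obius pinwheel with $k$ vanes as a minor. (The spacing of the spokes varies in the literature, which affects only the dependence of $t$ on $k$.) So we may fix $t\ge3$ with the following property.

\begin{lem}\label{pin}
Every 5-connected $\Pet$-minor-free graph containing a subdivided pinwheel with $t$ vanes is apex.
\end{lem}

The next lemma is a variant of a result of DeVos and Seymour \cite{DS} and of its extension in \cite{KNTW1}.

\begin{lem}\label{iso}
Let $z$ be a vertex of degree $d$ in a planar graph $H$. Suppose that all vertices outside $N[z]$ have degree at least 6, except possibly one, which has degree at least 1. Then $|V(H)|\le d^2+2$.
\end{lem}
\begin{proof}
We use induction on $d$. Let $T=V(H)\setminus N[z]$; we may assume $|T|\ge2$. At most $3|T|+d-3$ edges meet $T$. For $d\ge3$ this follows from Euler's formula, since we can add a cycle on $N(z)$ without losing planarity, and for $d\le2$ it is immediate.

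Contract $N[z]$ to a vertex of degree $d'$. Euler's formula now shows that $T$ spans at most $3|T|-3-d'$ edges. Adding the two bounds gives
\[6|T|-5\le\sum_{v\in T}\deg v\le6|T|+d-d'-6 .\]
So $d'\le d-1$, and by induction $|V(H)|\le d+(d-1)^2+2\le d^2+2$.
\end{proof}

In the next two sections, \emph{$G$ is 6-connected, $\Pet$-minor-free and not apex}. So $G$ contains no subdivided pinwheel with $t$ vanes, and has no M\"obius pinwheel with three vanes as a minor.

\section{Bounded Treewidth}\label{bounded}

The goal of this section is the following.

\begin{lem}\label{bdd}
The order of $G$ is bounded by a function of its treewidth.
\end{lem}

Suppose that $G$ has bounded treewidth and is very large.

\subsection{Strips}

Consider a path-decomposition $(W_0,\dots,W_{\ell+1})$ of $G$ in which all the sets $W_i\cap W_{i+1}$ have the same size $q$. Suppose it comes with $q$ disjoint paths from $W_0\cap W_1$ to $W_\ell\cap W_{\ell+1}$, which we call \emph{lines}. A line is \emph{trivial} if it is a single vertex.

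Let $W_i$ be an \emph{inner} bag, meaning that $1\le i\le\ell$. A \emph{bridge} in $W_i$ is either an edge of $G[W_i]$ that is on no line but has both ends on lines, or a component of $G[W_i]$ minus the lines, together with its edges to the lines. A \emph{link} is a path in a bridge that joins two distinct lines and has no internal vertex on a line.

\begin{clm}\label{decomp}
We can choose the decomposition and the lines, with $q$ bounded and $\ell$ as large as we wish, so that:
\begin{enumerate}
\item[(D1)] some line is non-trivial, and every non-trivial line has an edge in every inner bag;
\item[(D2)] two lines that are joined by a link in one inner bag are joined by a link in every inner bag (we call such lines \emph{adjacent});
\item[(D3)] if a bridge attaches to exactly one non-trivial line $P$, then it is an edge from $P$ to a trivial line, or $P$ is adjacent to four trivial lines.
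\end{enumerate}
\end{clm}
\begin{proof}
By (P1), $G$ has no $K_{6,7}$-minor. So \cite[Lemma 3.1]{KNTW1} gives a long decomposition with lines, with $q$ bounded and with no bag contained in a neighbouring bag. Merging consecutive bags gives (D2) and the second part of (D1); see \cite[Lemma 3.5]{KNTW1}, used with $p=2$. If every line were trivial, each inner bag would contain a bridge attaching to six lines. The pigeonhole principle would then give a $K_{6,7}$-minor.

In each inner bag, delete the trivial lines and apply Tutte's rerouting lemma \cite[(3.1)]{NT}. It reroutes the other lines within the bag, keeping their ends, with the following result. For any bridge attaching only to one line $P$, there are two vertices of $P$ that separate the bridge, and the subpath of $P$ between them, from the ends of all the lines. Take a component that is cut off in this way and meets $P$ or the bridge. By 6-connectivity it has at least four trivial lines as neighbours, and each of them is joined to $P$ by a link. This gives (D3). Merging bags again restores (D2) and preserves (D1) and (D3).
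\end{proof}

Condition (D3) replaces condition (L6) of \cite{KNTW1}, which is false as printed, as Erginsoy \cite{Erg} points out. We do not use (L6).

Fix a component $K$ of the adjacency graph on the non-trivial lines, and let $k=|K|$. Let $Z$ be the set of trivial lines adjacent to a member of $K$; we call them \emph{hubs}. For an interval $I$ of inner bags, the \emph{strip} $\Gamma_I$ consists of the parts of the lines of $K$ in these bags and the bridges attaching to them there, with $Z$ deleted. Its sets of left and right ends are denoted by $L$ and $R$. Each vertex of $\Gamma_I-(L\cup R)$ has all its neighbours in $\Gamma_I$ or $Z$.

We construct paths by moving \emph{tokens} along the lines of $K$. A token may switch to an unoccupied adjacent line by a link. Two tokens may also be \emph{linked}, that is, joined by a path that crosses only unoccupied lines. We perform successive operations in bags that are a few apart, so they do not interfere with each other. Let $\lambda$ be large compared with $q$ and $t$, so that $\lambda$ bags suffice for each construction below. Let $\ell$ be large compared with $\lambda$, and let $M$ be the middle third of the inner bags.

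\begin{clm}\label{hubs}
We have $|Z|\le3$ and $2k+|Z|\ge6$, so $k\ge2$. No line of $K$ is adjacent to three hubs.
\end{clm}
\begin{proof}
Suppose $|Z|\ge4$. Take six disjoint one-bag strips, each of which is connected and adjacent to every hub. Join them in three pairs along a line, and apply (P1). So $|Z|\le3$. The second inequality holds because $L\cup R\cup Z$ is a cut.

Suppose $P\in K$ is adjacent to hubs $z_1,z_2,z_3$. Take seven consecutive pieces of $P$, each linked to all three hubs. Close the first six into a hexagon using a line of $K$ adjacent to $P$. Join $z_i$ to the $i$th, $(i+3)$th and seventh pieces. This gives a $\Pet$-minor by (P3).
\end{proof}

The next claim plays the role of condition (L9) of \cite{KNTW1}.

\begin{clm}\label{return}
Let $\Q\subseteq K\cup Z$ with $|\Q|\le4$, and let $P,P'\in\Q\cap K$ be distinct. There are two disjoint paths from the left ends of $P,P'$ in $\Gamma_M$ to their right ends, in some order, whose interiors avoid the hubs in $\Q$ and meet $\Gamma_M$ only in lines outside $\Q$.
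\end{clm}
\begin{proof}
Let $j=\min\{2,|(K\cup Z)\setminus\Q|\}$, and choose $j$ \emph{spare} members of $(K\cup Z)\setminus\Q$. Let $\Gamma$ be the strip on all the inner bags, with ends $L$ and $R$. There are $2-j$ disjoint $L$--$R$ paths in $G$ that avoid $Z$ and are internally disjoint from $\Gamma$. Otherwise $j\le1$, and by Menger's theorem some set of at most $1-j$ vertices meets all such paths. Together with $Z$ and a middle cross-section of $K$, it forms a cut of size at most $|\Q|+1\le5$.

Move two tokens leftwards from the left ends of $P$ and $P'$ in $\Gamma_M$. As $K$ is connected, we can deliver one token to each spare member, and then deliver any remaining tokens to the ends in $L$ of the $2-j$ paths. A token stops the first time it reaches a spare member that has not yet received one. So a spare line is unused to the right of the delivery point. Do the same on the right. The spare members and the $2-j$ paths complete the two required paths.
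\end{proof}

\begin{clm}\label{triple}
There are no distinct $P,P'\in K$ and $X\in K\cup Z$ such that each two of them are adjacent or are both adjacent to $P_0$, where $P_0$ is a fixed further line of $K$, if one is needed.
\end{clm}
\begin{proof}
Suppose otherwise. Within $M$ we can join any two of $P,P',X$ repeatedly, using separate pieces of $P_0$ where needed. Use $P$ and $P'$ as rails, and close them up by Claim~\ref{return} with $\Q=\{P,P',X,P_0\}$. If $X$ is a hub, we obtain a subdivided pinwheel or M\"obius pinwheel with $t$ vanes.

If $X\in K$, an initial part of $X$ lets the tokens on $P$ and $P'$ exchange lines. So we can make the rails close up with a half twist. Contracting a later part of $X$ gives a M\"obius pinwheel with three vanes.
\end{proof}

Thus $K$ has no triangle and no vertex of degree at least 3. So it is a path $P_1\cdots P_k$, or a cycle $P_1\cdots P_k$ with $k\ge4$. No hub is adjacent to a line of degree 2 in $K$, or to two adjacent lines of $K$. Hence $Z=\emptyset$ if $K$ is a cycle. If $K$ is a path, then by (D3) all neighbours of hubs in a strip lie on $P_1\cup P_k$, and $k\ge4$ if some hub is adjacent to both $P_1$ and $P_k$.

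\begin{clm}\label{draw}
There is a strip $\Gamma$ on $\lambda$ bags with the following drawing. If $K$ is a path, $\Gamma$ is drawn in a rectangle with top $P_1$ and bottom $P_k$, and with $L$ and $R$ in order on the sides. If $K$ is a cycle, $\Gamma$ is drawn in a cylinder with $L$ and $R$ in order on the two boundary circles.
\end{clm}
\begin{proof}
In any strip, every bridge attaches to at least two lines by (D3), and links join only consecutive lines. Also, no set of at most three vertices cuts off a component disjoint from $L\cup R$. Indeed, such a component would meet at most one of $P_1,P_k$. It would then be adjacent to at most two hubs, and have at most five neighbours in $G$.

Under these conditions, \cite[Lemmas 2.3 and 2.4]{KNTW1} state that the strip has the required drawing or contains one of the following.
\begin{itemize}
\item A \emph{twist}: two disjoint links between consecutive lines, whose ends occur in opposite orders on the two lines.
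\item A \emph{tunnel}: a path $Q$ that has both ends on some $P_i$ and is otherwise disjoint from the lines, together with links to $P_{i-1}$ and $P_{i+1}$ from the interior of the subpath of $P_i$ between the ends of $Q$. The three paths are disjoint, except that the links may share their end on $P_i$.
\end{itemize}
Take many intervals of $\lambda$ bags in $M$, separated by gaps of $\lambda$ bags. If none of their strips has the drawing, then at least twenty have the same outcome on the same lines.

For tunnels, rerouting $P_i$ along $Q$ creates a link between $P_{i-1}$ and $P_{i+1}$ in each of these intervals. The gaps still supply links from $P_i$ to both lines. So the proof of Claim~\ref{triple} applies to these three lines.

For twists on $P$ and $P'$, Claim~\ref{hubs} and the connectivity of $K$ give a third member $X$ of $K\cup Z$ adjacent to one of them, say $P$. Each twist lets the tokens on $P$ and $P'$ exchange lines. So we can join either rail to $X$ whenever we wish, and make the rails close up with a half twist via Claim~\ref{return}. Contracting $X$ within $M$ gives a M\"obius pinwheel with three vanes.
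\end{proof}

Fix this strip $\Gamma$, with ends $L$ and $R$. Let $J$ be obtained from $G$ by deleting $Z$ and $V(\Gamma)\setminus(L\cup R)$.

\subsection{The Rectangle}

Suppose $K$ is a path. For $i\in\{1,k\}$, let $Z_i$ be the set of hubs adjacent to $P_i$, and let $b_i\ge\lambda$ be the number of vertices of $P_i$ in $\Gamma$. Put $n'=|V(\Gamma)|$. Euler's formula gives $|E(\Gamma)|\le3n'-3-b_1-b_k$. Summing the degrees in $G$ of the vertices of $\Gamma-(L\cup R)$ gives
\[6(n'-2k)\le6n'-6-(2-|Z_1|)b_1-(2-|Z_k|)b_k .\]
Since $\lambda>12k$, Claim~\ref{hubs} forces $|Z_1|=|Z_k|=2$. As $|Z|\le3$, we can write $Z_1=\{a,c\}$ and $Z_k=\{a',c\}$. In particular $k\ge4$.

If $a\ne a'$, close $P_1$ into a cycle through $a$, and close $P_k$ into a cycle through $a'$. With rungs across $\Gamma$ and spokes from $c$, we obtain a subdivided pinwheel with $t$ vanes. So $Z=\{a,c\}$. An $L$--$R$ path in $J$ could be used in place of $a'$, so there is no such path. Hence $J$ is the disjoint union of graphs $J_L\supseteq L$ and $J_R\supseteq R$.

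Suppose that $(J_L,L)$ has a cross; the case of $(J_R,R)$ is symmetric. Start tokens $1,2,3,4$ at its ends, in order from the top, and move tokens 1 and 4 to $P_1$ and $P_k$. We build three tables.
\begin{enumerate}
\item Link tokens 2 and 3. The two paths of the cross, extended to this point, form a table with pairing $\{r_1r_3,r_2r_4\}$, where $r_i$ is the next piece of the path of token $i$.
\item Link $c$ to $r_1$ and $r_4$. Let $x$ and $y$ be the pieces following $r_1$ and $r_4$. Link $x$ to $r_2$, link $y$ to $r_3$, and join $x$ to $y$ through $a$. This is a table with pairing $\{r_1r_2,r_3r_4\}$.
\item Stop tokens 1 and 4. Link the piece following $r_2$ to $r_3$, and then to $c$. This piece and $c$ form a table with pairing $\{r_2r_3,r_1r_4\}$.
\end{enumerate}
This gives a $\Pet$-minor by (P1).

So neither society has a cross. The graph $G'=G-\{a,c\}$ is 4-connected, so both societies are rural by Lemma~\ref{twopaths}. Thus $G'$ has a plane drawing whose outer cycle $O$ contains the top and bottom of $\Gamma$. The graph $G'-V(O)$ is connected, since $G'$ is 3-connected. Links near the two ends of $\Gamma$ enclose the regions between consecutive lines, so away from these ends $O$ meets $\Gamma$ only in $P_1\cup P_k$. Neither $G-a$ nor $G-c$ is planar, so both $a$ and $c$ have a neighbour in $G'-V(O)$. These neighbours lie in $J$.

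We now find (P2), with $O$ as the hexagon. In the middle of $\Gamma$, choose $p,r_1,r_2,q,r_3,r_4$ in this order along $P_1$. Choose them so that $r_1,r_3$ are adjacent to $a$, so that $r_2,r_4$ are adjacent to $c$, and so that $p,q$ are ends of links to $P_2$. Let $r_5$ consist of the interiors of these two links and the part of $P_2$ between them. Let $b$ be the component of $G'-V(O)-r_5$ that contains the middle part of $P_3$. A link joins $b$ to $r_5$.

A path in $G'-V(O)$ from $J$ to $r_5$ meets one of $P_2,\dots,P_{k-1}$ several bags before it reaches $r_5$, and from there links lead to $P_3$. So $b$ contains $J-V(O)$, and is adjacent to $a$ and $c$. This is a $\Pet$-minor, a contradiction.

\subsection{The Cylinder}

Hence $K$ is a cycle and $Z=\emptyset$. Suppose that $J$ has two disjoint $L$--$R$ paths. Two tokens on a cycle can be moved to any two positions, in either order. So these paths close $P_1$ and $P_2$ up with a half twist. Contracting a long middle part of $P_3,\dots,P_k$, with links between them, gives a M\"obius pinwheel with three vanes.

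By Menger's theorem, therefore, $J=J_L\cup J_R$ with $L\subseteq V(J_L)$ and $R\subseteq V(J_R)$, where $X=V(J_L)\cap V(J_R)$ has at most one vertex. After shortening $\Gamma$ by a bag at each end, we may assume that $X$ avoids $L\cup R$. The set $X$ and a middle cross-section of $K$ form a cut, so $k\ge5$.

Since $G-X$ is not planar, one of $(J_L-X,L)$ and $(J_R-X,R)$ is not rural, say the first. By Lemma~\ref{twopaths}, it has a cross.

We claim that $(J_R,R)$ also has a cross. By 6-connectivity, a set $Y\subseteq V(J_R)\setminus R$ with at most three neighbours in $J_R$ is contained in $X$. So if there is no cross, then $(J_R,R)$ is rural by Lemma~\ref{twopaths}. Add to $\Gamma\cup J_R$ a vertex $z$ adjacent to $L$, and delete the vertex of $X$ if it is isolated in this graph. The result is planar and satisfies the hypothesis of Lemma~\ref{iso}. Hence $|V(\Gamma)|\le k^2+2$, contrary to the choice of $\lambda$.

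The two crosses are disjoint, and we use them to find (P2). Start tokens $1,\dots,5$ in cyclic order on $L$, so that the left cross joins 1 to 3 and 2 to 4. Its two paths, extended along the tokens, are $a$ and $c$. Let $b$ be the first piece of token 5, linked to tokens 1 and 4. Let $r_i$ be the next piece of token $i$.

Link $r_1$ to $r_2$, and link $r_3$ to $r_4$. Let $p$ be the piece following $r_1$, linked to $r_5$. Let $q$ be the piece following $r_2$, linked to $r_3$. Stop token 3, and move the other four tokens to the ends of the right cross, keeping their cyclic order. That cross joins $p$ to $r_4$ and $q$ to $r_5$. This is a $\Pet$-minor, and Lemma~\ref{bdd} is proved. \qed

\section{Large Treewidth}\label{large}

\begin{lem}\label{twbound}
The treewidth of $G$ is bounded by an absolute constant.
\end{lem}

Suppose that the treewidth of $G$ is very large. We use the terminology for walls from \cite{KNTW2}. The \emph{compass} of a wall is the subgraph induced by its perimeter together with the component, after deleting the perimeter, that contains the rest of the wall. The wall is \emph{flat} if its compass has no two disjoint paths joining the two pairs of diagonally opposite corners. It is \emph{planar} if its compass can be drawn with the perimeter bounding the outer face.

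\begin{clm}\label{wall}
$G$ has a planar wall of any prescribed height $h$.
\end{clm}
\begin{proof}
As $G$ has no $K_{10}$-minor, the grid theorem \cite{RS5} and the flat wall theorem \cite[(9.8)]{RS13} give a set $A$ of at most 45 vertices and a very large flat wall $W$ in $G-A$. Consider a path in $G-A$ that meets $W$ exactly in its ends, one of which is far from the perimeter. Its ends lie on a common brick, since otherwise it yields the two forbidden paths. It follows that subwalls far from the perimeter and from each other have disjoint compasses in $G-A$, each meeting $W$ only in its own subwall. These subwalls are flat in $G-A$, since forbidden paths for a subwall extend through $W$ to forbidden paths for $W$.

Take many such subwalls of height $h$. Suppose a vertex of $A$ has neighbours in many of their compasses. Then it is the centre of a subdivided star that meets $W$ exactly in its leaves, and the leaves are pairwise far apart in $W$. This gives a subdivided pinwheel with $t$ vanes \cite[Lemma 2.2]{KNTW2}.

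So one of the compasses has no neighbour in $A$, and its wall is flat in $G$. A flat wall in a 4-connected graph is planar \cite[Lemma 2.3]{KNTW2}.
\end{proof}

In a society, $(x,y)$ denotes the open arc of $\Omega$ from $x$ to $y$, and $P_i$ now denotes a bump with ends $u_i$ and $v_i$. The following four configurations include those of the same names in \cite{KNTW2}.
\begin{itemize}
\item \emph{Three crossed paths}: disjoint $P_1,P_2,P_3$ with ends in the order $u_1,u_2,u_3,v_1,v_2,v_3$.
\item A \emph{gridlet}: $P_1,\dots,P_4$, disjoint except that possibly $v_2=u_4$. The ends are in the order $u_1,u_2,u_3,v_2,u_4,v_1,v_4,v_3$, or in this order with $v_2$ and $u_4$ interchanged.
\item A \emph{separated doublecross}: disjoint $P_1,\dots,P_4$ with ends in the order $u_1,u_2,v_1,v_2,u_3,u_4,v_3,v_4$, and a path, otherwise disjoint from them, from $V(P_1)\cup(v_4,u_2)$ to $V(P_3)\cup(v_2,u_4)$.
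\item A \emph{turtle}: disjoint $P_1$, $P_2$ and a \emph{neck}, with $u_1,u_2,v_1,v_2,u_3,v_3$ in order, and two paths $Q_1,Q_2$. The neck is a bump from $u_3$ to $v_3$, or the union of bumps from $u_3$ to $x$ and from $v_3$ to $y$, where $x,y$ lie on the closed arc from $u_3$ to $v_3$. Each $Q_i$ is internally disjoint from $\Omega$, $P_1$, $P_2$ and the neck. It starts at a vertex $h_i\in(u_3,v_3)$, which in the second case is outside the closed subarc between $x$ and $y$. It ends at $q_i\in V(P_1\cup P_2)\cup(v_3,u_3)$. The vertices $q_1,q_2$ are distinct, are not both in $V(P_1)\cup(v_3,u_1)$, and are not both in $V(P_2)\cup(v_2,u_3)$.
\end{itemize}

\begin{thm}[{\cite[Theorems 1.7 and 1.8]{KNTW2}}]\label{society}
There is an $h_0$ such that the following holds for every $s\ge2$. Let $H$ be a wall of height at least $h_0$ in a 6-connected graph $G^*$, surrounded by $s$ disjoint cycles of a larger planar wall. Then $G^*$ is apex, or $G^*$ becomes planar on deleting the edges of a triangle, or $G^*=G_0\cup G_1\cup G_2$, where:
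\begin{itemize}
\item $G_1\cup G_2$ is drawn in a disc, and meets $G_0$ only on the boundary of that disc;
\item $G_2$ contains $H$ and is drawn in a smaller disc, and $G_1$ is drawn in the annulus between the two boundaries and has $s$ disjoint cycles going round it;
\item the society $(G_0\cup G_1,\Omega)$ contains one of the four configurations, where $\Omega$ consists of the vertices on the boundary of the smaller disc.
\end{itemize}
\end{thm}

By Claim~\ref{wall} we may apply this to $G$, with $s$ large and with $H$ very large. As $G$ is not apex and has at least $3|V(G)|$ edges, the last outcome holds. We first show that some planar replacement for $G_2$ gives a $\Pet$-minor, and then that no replacement is needed.

\begin{clm}\label{complete}
There is a graph $D$, drawn in the smaller disc with $\Omega$ on the boundary and with all other vertices new, such that $G^+=G_0\cup G_1\cup D$ has a $\Pet$-minor.
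\end{clm}
\begin{proof}
For three crossed paths, add a cycle through the six ends, subdivide alternate edges of it, and join the subdividing vertices to a central vertex. This is (P3). For a gridlet, add the edge $v_2u_4$ if $v_2\ne u_4$. The resulting path from $u_2$ to $v_4$ forms three crossed paths with $P_1$ and $P_3$, and we proceed as before.

For a separated doublecross, add an edge to $u_1$ or $u_3$ from each end of the fifth path that is not already on $P_1$ or $P_3$. Now $P_1$ is joined to $P_3$ by a path avoiding $P_2\cup P_4$. Number the eight ends $1,\dots,8$ in order from $u_1$. Add vertices $r_1,r_3,r_5,r_7,y,y'$ with edges
\[r_1\sim8,1,2;\quad r_3\sim3;\quad r_5\sim4,5;\quad r_7\sim7,8;\quad y\sim r_3,r_5,6;\quad y'\sim2,r_3,r_7 .\]
These can be drawn in the disc in the order given. Then $(P_1,P_3)$, $(P_2,y')$ and $(P_4,y)$ give tables with roots $r_1,r_3,r_5,r_7$ and three different pairings, so (P1) applies.

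For a turtle, add the edges $xy$ and $h_1h_2$ when their ends exist and are distinct. The neck is now connected, and so is $b=(Q_1-q_1)\cup(Q_2-q_2)$ together with $h_1h_2$. If $q_i\notin V(P_1\cup P_2)$, add $q_i$ to $b$ and join it to a neighbouring one of $u_1,u_2,v_1,v_2$. The conditions on $q_1,q_2$ let us do this, without crossings, so that $b$ is adjacent to both $P_1$ and $P_2$. Add vertices $r_1,\dots,r_5,q$ with edges
\[r_1\sim v_3,u_1;\quad r_2\sim r_1,u_2;\quad r_3\sim v_1;\quad r_4\sim r_3,v_2,u_3;\quad r_5\sim u_3,h_1;\quad q\sim r_2,r_3,r_5 .\]
Again these can be drawn in the order given. This is (P2), with $a=P_1$, $c=P_2$, and the neck as $p$.
\end{proof}

A \emph{railed annulus} consists of disjoint concentric cycles and disjoint paths, called \emph{rails}, that run from the first cycle to the last and meet each cycle in a path. We use the combing lemma of Golovach, Stamoulis and Thilikos \cite{GST} in the following form.

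\begin{lem}\label{comb}
There is an integer $f$ such that the following holds whenever $r$ is odd and $r,r'$ are sufficiently large. Let a graph contain a railed annulus with $r$ cycles and $r'$ rails. Suppose that the part of the graph between the first and last cycles is drawn in a closed annulus $\Delta$, and meets the rest of the graph only on these two cycles. Given at most 15 disjoint paths with no end in $\Delta$, there are disjoint paths with the same pairs of ends whose intersection with the closed annulus spanned by the three middle cycles lies in at most $f$ rails.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{twbound}]
Fix $r$ and $r'$ large compared with $f$. Take $s$ large compared with both, and take $H$ with more than $r'^2+2$ vertices.

Let $U$ be the set of vertices on the outer boundary of $G_1$. We claim that $G_1\cup G_2$ has $r'$ disjoint paths from $U$ to $H$. Otherwise a set $Y$ of fewer than $r'$ vertices meets all such paths. Add a vertex $z$ adjacent to $U$, and contract the component containing $z$ that remains after deleting $Y$. The result is a planar graph containing $H$, in which $z$ has degree less than $r'$ and all its non-neighbours have degree at least 6. This contradicts Lemma~\ref{iso}.

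These paths cross all $s$ cycles. By standard rerouting (see for example \cite[Lemma 2.2]{Erg}), $G_1$ therefore contains a railed annulus with $41r$ cycles and $r'$ rails.

By Claim~\ref{complete}, $G^+$ contains a subdivision $T$ of $\Pet$. Choose $r$ consecutive cycles whose annulus avoids the at most 40 vertices that are branch vertices of $T$ or their neighbours in $T$. Apply Lemma~\ref{comb} to the segments of $T$, in $G^+$ minus the branch vertices. We may then assume that some closed curve $\gamma$, running between two of the middle cycles, meets $T$ in at most $f$ points, all inside edges of distinct rails.

The part of $T$ outside $\gamma$ lies in $G_0\cup G_1\subseteq G$. The part inside $\gamma$ is drawn in a disc, with at most ten branch vertices and at most $f$ points on the boundary. So it has one of boundedly many topological types. The cycles and rails inside $\gamma$ form a large subdivided cylindrical grid in $G$, up to contracting their intersections. A sufficiently large cylindrical grid contains any given graph drawn in a disc as a minor, with the boundary points attached to any prescribed rails in the same cyclic order \cite{RS7}. Replacing the part of $T$ inside $\gamma$ in this way gives a $\Pet$-minor in $G$, a contradiction.
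\end{proof}

\section{Final Step}

Theorem~\ref{six} follows at once from Lemmas~\ref{bdd} and~\ref{twbound}.

\begin{proof}[Proof of Theorem~\ref{all}]
The lower bounds come from cockades and from Section~\ref{examples}. Theorem~\ref{four} gives (c). An apex graph has at most $4n-10$ edges and has a vertex of degree at most 6, so Theorem~\ref{six} gives (d).

For (b), Theorem~\ref{HW} gives $f_3(n)\le5n-12$. We claim that if a 3-connected $\Pet$-minor-free graph has $n\ge8$ vertices and at least $5n-13$ edges, then $n-3$ is a sum of fives and sixes. This is clear for $n\in\{8,9\}$. For $n\ge10$, Theorem~\ref{four} gives a 3-separation $(A,B)$. By Lemma~\ref{three} and induction, $|A|-3$ and $|B|-3$ are such sums, and they add up to $n-3$. None of $7,8,9,13,14,19$ is such a sum, which proves (b).

For (a), by Theorem~\ref{HW} it remains to exclude a $\Pet$-minor-free graph $G$ with $n\in\{11,12\}$ and at least $5n-13$ edges. Take $G$ edge-maximal. By (b) it is not 3-connected, so it is the union of two smaller graphs $G_1,G_2$ that meet in a copy of $K_2$ \cite[Lemma 4.4.4]{Diestel}. Put $d_i=5|V(G_i)|-9-|E(G_i)|$, so that $d_1+d_2\le4$. By Theorem~\ref{HW}, $d_i\ge0$, and $d_i\ge3$ unless $G_i$ has nine vertices. So we may assume that $G_1$ has nine vertices. Then $G_2$ has four or five vertices, and $d_2\ge5$, a contradiction.
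\end{proof}

\end{document}
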